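\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OOO}{\mathscr O}
\newcommand{\A}{\mathfrak A}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\muu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}
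\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{assumption}[equation]{Assumption}

\title[Simple subgroups of the Cremona group of rank 3]
{A short proof of the classification of simple finite subgroups of the Cremona group of rank 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Prokhorov's classification of the finite simple subgroups of $\Cr_3(\CC)$, including its extension to rationally connected threefolds and the list of Fano models.
\end{abstract}
\maketitle

\section{Introduction}

The Cremona group $\Cr_d(\CC)$ consists of the birational self-maps of $\PP^d$. For $d=1$ it is $\PGL_2(\CC)$, and $\A_5$ is its only finite simple subgroup. (Throughout, simple means non-abelian simple.) For $d=2$ the answer is contained in the work of Dolgachev and Iskovskikh.

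\begin{theorem}[\cite{DI}]\label{th-DI}
The finite simple groups that embed into $\Cr_2(\CC)$ are
\begin{equation}\label{eq-cr2}
\A_5,\quad \A_6,\quad \PSL_2(7).
\end{equation}
\end{theorem}

The case $d=3$ was settled by Prokhorov, who thereby answered a question of Serre \cite[Question 6.0]{Serre}. The purpose of this note is to give a simpler proof of his two theorems.

\begin{theorem}[\cite{Pro12}]\label{th-1}
A finite simple group embeds into $\Cr_3(\CC)$ if and only if it is one of
\begin{equation}\label{eq-main}
\A_5,\quad \A_6,\quad \A_7,\quad \PSL_2(7),\quad \SL_2(8),\quad \PSp_4(3).
\end{equation}
\end{theorem}

\begin{theorem}[\cite{Pro12}]\label{th-2}
A finite simple group $G$ embeds into $\Bir(X)$ for some rationally connected threefold $X$ if and only if it is $\PSL_2(11)$ or belongs to \eqref{eq-main}. If $G\subset\Bir(X)$ is not in \eqref{eq-cr2}, then the pair $(X,G)$ is birational to one of the following pairs, described in \S\ref{sec-ex}:
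\begin{enumerate}
\item $(X_6',\A_7)$, where $X_6'\subset\PP^5$ is the symmetric sextic;
\item $(\PP^3,\A_7)$;
\item $(\PP^3,\PSp_4(3))$;
\item $(X_4^{\mathrm b},\PSp_4(3))$, where $X_4^{\mathrm b}$ is the Burkhardt quartic;
\item $(X_{12}^{\mathrm m},\SL_2(8))$, where $X_{12}^{\mathrm m}$ has genus $7$;
\item $(X_3^{\mathrm k},\PSL_2(11))$, where $X_3^{\mathrm k}$ is the Klein cubic;
\item $(X_{14}^{\mathrm a},\PSL_2(11))$, where $X_{14}^{\mathrm a}$ has genus $8$.
\end{enumerate}
If in addition $X$ is a $G$-Mori fiber space, then $(X,G)$ is isomorphic to one of these pairs.
\end{theorem}

Later classifications, such as \cite{BCDP} and \cite{Fuentes}, start from these theorems. We know of no earlier proof other than the original one. As in that proof, the Minimal Model Program leads to the following class of varieties.

\begin{definition}
Let a finite group $G$ act faithfully on a projective variety $X$ with terminal singularities. We call $X$ a \emph{$G\QQ$-Fano variety} if $-K_X$ is ample, all $G$-invariant Weil divisors are $\QQ$-Cartier, and $\Pic(X)^G$ has rank one.
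\end{definition}

Smooth $G\QQ$-Fano threefolds, and those of small degree, are easily handled by means of their projective models. The difficulty lies in excluding the other singular ones. We do this by two new arguments.

If $X$ is Gorenstein, we \emph{smooth it together with the action}. A count of vanishing cycles shows that the singular points are nodes, and their stabilizers turn out to preserve the local equations. So $X$ is a limit of smooth $G$-invariant threefolds in its anticanonical space. By Schur's lemma these threefolds cannot move.

If $X$ is not Gorenstein, we use \emph{reflections}. The non-Gorenstein points are of type $\frac12(1,1,1)$, and this forces every involution of $G$ to fix a surface pointwise. The sum of these surfaces is a multiple of $-K_X$. Comparing degrees leaves one numerical possibility, which violates the Hurwitz bound.

As a result, much of the machinery of \cite{Pro12} is not needed. This includes the theory of log canonical centers, the classification of symplectic groups of K3 surfaces, linear groups of degree $6$, bounds on the rank of $\Cl(X)$, the log Minimal Model Program for $|{-}K_X|$, and the analysis of Sarkisov links. In exchange we quote two general vanishing theorems, the description of lines and conics on smooth Fano threefolds, and the list of primitive groups up to degree $29$ rather than $26$. No result of \cite{Pro12} is assumed.

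\begin{remark}
The examples, the idea of letting $G$ act on the singular points, and the treatment of small degrees follow \cite{Pro12}. Lemma \ref{lem-cl} is a variant of a computation made there, and Lemma \ref{lem-bog} follows the method of Kawamata \cite{Kaw92}. Equivariant smoothing of nodes is a familiar tool for curves (see e.g.\ \cite{Liu}), and surfaces fixed by involutions of threefolds are studied in \cite{Pro13}. We also treat the case of $\A_7$ with fifteen non-Gorenstein points, which we did not find in \S 6 of the arXiv version of \cite{Pro12}.
\end{remark}

Section \ref{sec-ex} contains the examples and \S\ref{sec-groups} the group theory. In \S\ref{sec-red} we pass to $G\QQ$-Fano threefolds. These are classified in \S\ref{sec-gor} (Gorenstein case) and \S\ref{sec-nongor} (non-Gorenstein case).

\subsection*{Conventions}
The ground field is $\CC$. We write $G_P$ for the stabilizer of a point $P$ and $\rho(X)$ for the Picard number. Character tables, Schur multipliers and maximal subgroups are taken from \cite{atlas}, as is notation such as $2^4{:}\A_5$.

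\section{Examples}\label{sec-ex}

The groups \eqref{eq-cr2} act on $\PP^2\times\PP^1$. The groups $\A_7$ and $\PSp_4(3)$ act on $\PP^3$, see Theorem \ref{th-lin}.

\begin{example}
Let $\sigma_i$ be the elementary symmetric polynomials. The group $\A_7$ acts on the smooth threefold $X_6'=\{\sigma_1=\sigma_2=\sigma_3=0\}\subset\PP^6$. The group $\PSp_4(3)$ acts on the Burkhardt quartic $X_4^{\mathrm b}=\{\sigma_1=\sigma_4=0\}\subset\PP^5$.
\end{example}

\begin{example}\label{ex-11}
The group $\PSL_2(11)$ acts on the Klein cubic
\[
X_3^{\mathrm k}=\{x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_5^2x_1=0\}\subset\PP^4 .
\]
Next, $\SL_2(11)$ has two irreducible representations of degree $6$, exchanged by an outer automorphism. Let $W$ be one of them. Then $\wedge^2W^*=A\oplus A'$, where $A$ and $A'$ are irreducible of degrees $5$ and $10$. The linear forms in $A$ cut out a smooth Fano threefold $X_{14}^{\mathrm a}\subset\Gr(2,W)$ of genus $8$ (see \cite[\S 47]{AR} and \cite[Prop.~A.4]{Kuz}). Note that $H^0(X^{\mathrm a}_{14},-K)\simeq A'$ is irreducible.

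Neither threefold is rational. Indeed, smooth cubic threefolds are not rational \cite{CG}, and each smooth transversal linear section $\Gr(2,6)\cap\PP^9$ is birational to a smooth cubic \cite{Puts}.
\end{example}

The last example rests on Mukai's duality between linear sections of the spinor tenfold.

\begin{theorem}[\cite{Muk92}, \cite{Muk95}, \cite{IM}; see also {\cite[\S 3]{IKTT}}]\label{th-g7}
To a smooth Fano threefold $X$ of genus $7$ with $\rho(X)=1$ there corresponds a smooth curve $C$ of genus $7$. The curve determines $X$, and $\Aut(X)\simeq\Aut(C)$. Every curve of genus $7$ without pencils of degree $\le4$ arises in this way.
\end{theorem}

\begin{example}[\cite{Muk92}]\label{ex-g7}
There is a unique curve $C$ of genus $7$ with $504$ automorphisms \cite{Mac}. Its group is $G=\SL_2(8)$, and $C\to C/G$ has branching type $(2,3,7)$. Let us check that $C$ has no pencil of degree $\le 4$.

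Each of the $63$ involutions has $252/63=4$ fixed points, so $C$ is neither hyperelliptic nor bielliptic. Suppose that its gonality $d$ is at most $4$. Since $G$ can only act trivially on $\PP^1$, no pencil of degree $d$ is invariant. So there are at least four such pencils $A_1,\dots,A_4$. The first two map $C$ birationally onto a curve of bidegree $(d,d)$ on a quadric in $\PP^3$. Hence $d=4$, this quadric is the only one containing the curve, and $h^0(A_1+A_2)=4$ by Clifford's theorem. For $i=3,4$ we get $h^0(A_1+A_2-A_i)\le1$, since otherwise $A_i$ would be cut out by a ruling of a quadric containing the curve. The base point free pencil trick now gives $h^0(A_1+A_2+A_i)\ge7$, that is, $A_1+A_2+A_i\sim K_C$. Thus $A_3\sim A_4$, a contradiction.

So $C$ corresponds to a threefold $X_{12}^{\mathrm m}$ with $\Aut(X_{12}^{\mathrm m})\simeq\SL_2(8)$. It is rational, like all smooth members of its family \cite{IP}.
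\end{example}

This proves the existence assertions of Theorems \ref{th-1} and \ref{th-2}.

\section{Finite linear and permutation groups}\label{sec-groups}

\begin{assumption}
From now on $G$ is a finite simple group that is not in the list \eqref{eq-cr2}.
\end{assumption}

\begin{theorem}[\cite{Bli}, \cite{Bra}]\label{th-lin}
\leavevmode
\begin{enumerate}
\item Every homomorphism from $G$ to $\PGL_2(\CC)$, $\PGL_3(\CC)$ or $\GL_4(\CC)$ is trivial.
\item $G$ embeds into $\PGL_4(\CC)$ if and only if it is $\A_7$ or $\PSp_4(3)$.
\item $G$ embeds into $\PGL_5(\CC)$ if and only if it is $\PSL_2(11)$ or $\PSp_4(3)$. Every such embedding comes from an irreducible linear representation of $G$.
\end{enumerate}
In \textup{(2)} and \textup{(3)} the image of $G$ is unique up to conjugacy.
\end{theorem}

The sources classify primitive groups, and this suffices. An irreducible action of degree $\le 5$ is primitive because $G\not\subset\Sy_5$. If an action in (3) were reducible, we could lift it to a perfect subgroup of $\SL_5(\CC)$. This subgroup has determinant one on each summand, so it contains no non-trivial scalars, contrary to (1).

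\begin{lemma}\label{lem-inv}
\leavevmode
\begin{enumerate}
\item A subgroup $G\subset\PGL_4(\CC)$ preserves no surface of degree $4$ or $6$.
\item A subgroup $G\subset\PGL_5(\CC)$ preserves exactly one hypersurface of degree $\le4$. It is $X_3^{\mathrm k}$ for $\PSL_2(11)$ and $X_4^{\mathrm b}$ for $\PSp_4(3)$.
\item The irreducible representation of $\PSp_4(3)$ of degree $6$ has no cubic invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\PSp_4(3)$, use the reflection groups No.~32, 33 and 35 of \cite{ST}. Their degrees are $(12,18,24,30)$, $(4,6,10,12,18)$ and $(2,5,6,8,9,12)$. For $\PSL_2(11)$, see \cite[\S 29]{AR}. For $\A_7$, restrict to $\A_6$. Its elements fall into sets of sizes $1,45,40,40,90,144$, on which the traces are $35,3,-4,2,-1,0$ on $S^4\CC^4$ and $84,-4,3,3,0,-1$ on $S^6\CC^4$. Both averages vanish.
\end{proof}

\subsection*{Subgroups of small index}
Here are all proper subgroups $H\subset G$ of index at most $29$. The maximal ones come from the list of primitive groups in \cite[Appendix~B]{DM}. The three others, marked with an asterisk, are found inside the maximal subgroups of index $\le14$.

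\begin{center}
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
$G$ & $H$ & $[G:H]$\\
\hline
$\A_n$, $7\le n\le29$ & $\A_{n-1}$ & $n$\\
$\A_7$ & $\PSL_2(7)$, \ $\Sy_5$ & $15$, $21$\\
$\A_8$ & $2^3{:}\SL_3(2)$, \ $\Sy_6$ & $15$, $28$\\
$\PSL_2(q)$, $8\le q\le27$, $q\ne9$ & Borel subgroup & $q+1$\\
$\SL_2(8)$ & $9{:}2$ & $28$\\
$\PSL_2(11)$ & $\A_5$ & $11$\\
$\PSL_2(13)$ & $13{:}3$ & $28^*$\\
$\SL_3(3)$ & $3^2{:}\GL_2(3)$, \ $3^2{:}\SL_2(3)$ & $13$, $26^*$\\
$\PSL_3(4)$ & $2^4{:}\A_5$ & $21$\\
$\PSp_4(3)$ & $2^4{:}\A_5$ & $27$\\
$\SU_3(3)$ & $3^{1+2}{:}8$ & $28$\\
$\Sp_6(2)$ & $\PSp_4(3){:}2$ & $28$\\
$\M_{11}$ & $\M_{10}$, \ $\PSL_2(11)$, \ $\A_6$ & $11$, $12$, $22^*$\\
$\M_n$, $n=12,22,23,24$ & $\M_{n-1}$ & $n$\\
\hline
\end{tabular}
\end{center}

\begin{corollary}\label{cor-sub}
Let $H\subset G$ be a subgroup of index $n\le29$. Then $H$ has trivial center. If $H$ has a faithful representation of degree $\le4$, then $(G,H,n)$ is one of
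\begin{equation}\label{eq-orbits}
\begin{gathered}
(\PSL_2(11),\A_5,11),\quad(\A_7,\PSL_2(7),15),\quad(\A_7,\Sy_5,21),\\
(\SL_2(8),9{:}2,28),\quad(\PSL_2(13),13{:}3,28).
\end{gathered}
\end{equation}
\end{corollary}

\begin{proof}
The first assertion is read off the table. The case $H=G$ is Theorem \ref{th-lin}(1). In $3^{1+2}{:}8$ the center of $3^{1+2}$ is inverted, so a faithful representation has degree $\ge 3+3$.

Every other $H$ outside \eqref{eq-orbits} contains either $\A_6$, or a Frobenius group with abelian kernel and complement of order $m\ge5$. The latter is $2^4{:}5$, $3^2{:}Q_8$, or one of the Borel subgroups in the table. A faithful representation of $\A_6$ has degree $\ge5$. A faithful representation of such a Frobenius group has degree $\ge m$, because the complement permutes the non-trivial characters of the kernel freely.
\end{proof}

\section{Main reduction}\label{sec-red}

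\subsection*{Terminal singularities}
We recall some facts from \cite{Reid}. A terminal threefold singularity $(X,P)$ is isolated. Its \emph{index} is the least $r>0$ for which $rK_X$ is Cartier at $P$. There is a cover $(X^\sharp,P^\sharp)\to(X,P)$ with group $\muu_r$, where $X^\sharp$ is smooth or a hypersurface singularity. Over the punctured germ this is the universal cover. The torsion of the local class group is cyclic of order $r$, generated by $K_X$. Recall also that a finite group fixing a point of a variety acts faithfully on the Zariski tangent space there.

\begin{lemma}\label{lem-orbit}
Let $G$ act faithfully on a threefold $X$ with terminal singularities, and let $P\in X$ have an orbit of length $n\le29$. Then $(G,G_P,n)$ is in the list \eqref{eq-orbits}. In particular, every orbit has at least $11$ points.
\end{lemma}

\begin{proof}
The lifts of elements of $G_P$ to $X^\sharp$ form an extension $\tilde G_P$ of $G_P$ by $\muu_r$. It acts faithfully on $T=T_{P^\sharp,X^\sharp}$, and $\dim T\le4$. Let $\chi$ be its character on the fiber of the canonical bundle at $P^\sharp$. By the minimality of $r$, the character $\chi$ is injective on $\muu_r$, so $\muu_r$ is central.

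Write $T=\bigoplus T_i$, where $\muu_r$ acts on $T_i$ through $\chi^i$. Then $\bigoplus T_i\otimes\chi^{-i}$ is a representation of $G_P$. An element of its kernel lifts to an element that is scalar on each $T_i$, so the kernel is central. Now apply Corollary \ref{cor-sub}.
\end{proof}

\subsection*{The equivariant Minimal Model Program}
Let $G\subset\Bir(X)$, where $X$ is a rationally connected threefold. Regularize the action, resolve the singularities equivariantly, and run the $G$-equivariant Minimal Model Program \cite[0.3.14]{Mori}. This replaces $X$ with a $G$-Mori fiber space $X\to Z$. If $\dim Z>0$, then $Z$ and a general fiber are rational of dimension $\le2$, and $G$ acts faithfully on one of them. This contradicts Theorem \ref{th-DI}. So $X$ is a $G\QQ$-Fano threefold, and Theorem \ref{th-2} reduces to the following statement.

\begin{proposition}\label{prop-main}
If $X$ is a $G\QQ$-Fano threefold, then $(X,G)$ is one of the seven pairs of Theorem \ref{th-2}.
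\end{proposition}

Theorem \ref{th-1} then follows, since the two threefolds in Example \ref{ex-11} are not rational. The rest of the paper proves Proposition \ref{prop-main}. We freely use Kawamata--Viehweg vanishing and its consequence that $\Pic(X)$ is a lattice \cite[Prop.~2.1.2]{IP}. We put $V=H^0(X,-K_X)$, with its natural linear action of $G$.

\section{Case: $X$ is Gorenstein}\label{sec-gor}

In this section $X$ is a Gorenstein $G\QQ$-Fano threefold. Its \emph{genus} $g$ is defined by $-K_X^3=2g-2$. By Riemann--Roch, $h^0(-mK_X)$ equals $g+2$, $5g$ and $14g-7$ for $m=1$, $2$ and $3$.

\subsection*{Small degrees}

\begin{lemma}\label{lem-va}
The system $|{-}K_X|$ embeds $X$ into $\PP^{g+1}$ as a projectively normal variety.
\end{lemma}

\begin{proof}
A non-empty base locus would be a point or a smooth rational curve \cite{Shin}. Then $G$ would fix a point, contrary to Lemma \ref{lem-orbit}. So $|{-}K_X|$ is free. By \cite{Isk} and \cite{PCS}, it gives either a projectively normal embedding or a double cover of a threefold $Y$ of minimal degree.

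In the second case $G$ acts faithfully on $Y$, and there are four possibilities. If $Y=\PP^3$, with a sextic branch surface, or if $Y$ is a smooth quadric, we contradict Lemma \ref{lem-inv}. If $Y$ is a $\PP^2$-bundle over $\PP^1$, we contradict Theorem \ref{th-lin}(1). Finally, if $Y$ is a cone whose vertex is a point or a line, then $G$ fixes a point of $Y$ and has an orbit of length $\le2$ on $X$. This contradicts Lemma \ref{lem-orbit}.
\end{proof}

\begin{lemma}\label{lem-small}
If $g\le5$, then $(X,G)$ is $(X_4^{\mathrm b},\PSp_4(3))$ or $(X_6',\A_7)$. If $g=6$, then $G$ has a non-trivial representation of degree $\le6$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-va} we have $g\ge3$. If $g=3$, then $X$ is a quartic and Lemma \ref{lem-inv}(2) applies. Suppose that $g\in\{4,5\}$, or that $g=6$ and the last assertion fails.

The space $I_2\subset S^2V$ of quadrics through $X$ has dimension $(g-2)(g-3)/2$, that is, $1$, $3$ or $6$. So $G$ acts trivially on $I_2$. For reasons of dimension, $V=U\oplus V^G$ with $U$ irreducible and $\dim V^G\le2$. Thus
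\[
I_2\subset(S^2U)^G\oplus S^2(V^G),\qquad \dim(S^2U)^G\le1 .
\]
A quadric in two variables is a product of linear forms, so $I_2\cap S^2(V^G)=0$. Hence $g=4$ and $U$ is orthogonal. By Lemma \ref{lem-inv}(2) we have $\dim U\neq5$, so $U=V$.

Therefore $G\subset\PSO_6(\CC)\simeq\PGL_4(\CC)$, and $G$ is $\A_7$ or $\PSp_4(3)$. The cubics through $X$ form a $7$-dimensional space containing the $6$-dimensional space $V\cdot I_2$. So one of them is invariant. By Lemma \ref{lem-inv}(3) we get $G=\A_7$. Then $V$ is the standard representation and $X=X_6'$.
\end{proof}

\begin{theorem}\label{th-smoothing}
Let $X$ be a Fano threefold with terminal Gorenstein singularities.
\begin{enumerate}
\item \cite{Nam} $X$ is the central fiber of a flat family over a disc whose other fibers $X_t$ are smooth Fano threefolds, and
\[
|\Sing(X)|\le20-\rho(X_t)+h^{1,2}(X_t).
\]
\item \cite{JR} For every such family there is an isomorphism $\Pic(X)\simeq\Pic(X_t)$ preserving the canonical class and the intersection form.
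\item \cite[\S 4]{Fri}, \cite{Nam} If all singular points of $X$ are nodes, then $H^2(X,T_X)=0$.
\end{enumerate}
\end{theorem}

\begin{lemma}
We have $\rho(X)=1$.
\end{lemma}

\begin{proof}
Otherwise $\Pic(X)\otimes\CC$ contains both the trivial representation and a non-trivial one, so $\rho(X)\ge6$. Then $X_t\simeq\PP^1\times S$ for a del Pezzo surface $S$ \cite{MM}. The cubic form on $\Pic(X)\simeq\ZZ\oplus\Pic(S)$ is $(a,D)\mapsto3aD^2$. Its only linear factor is $a$, which is therefore $G$-invariant. The linear form $(-K_X)^2$ is invariant too, and it is not proportional to $a$ because it does not vanish on $(0,K_S)$. This is impossible, as $\Pic(X)^G$ has rank one.
\end{proof}

Assume from now on that $g\ge6$. Write $-K_X=\iota H$, where $H$ generates $\Pic(X)$, and put $d=H^3$. We use the description of Gorenstein Fano threefolds with $\iota\ge2$ \cite{Shin}, together with Theorem \ref{th-lin} and Lemma \ref{lem-inv}.

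If $\iota\ge3$, then $X$ is $\PP^3$ or a quadric. The first gives the pairs (2) and (3) of Theorem \ref{th-2}, and the second is impossible. If $\iota=2$, then $d\ge2$ because $g\ge6$. For $d=2$, the system $|H|$ gives a double cover of $\PP^3$ branched in a quartic, which is impossible. For $d=3$, it embeds $X$ as a cubic, and we get the pair (6).

By Theorem \ref{th-smoothing} and the classification of smooth Fano threefolds \cite[\S12.2]{IP}, the following cases are left:
\begin{equation}\label{eq-left}
\begin{array}{|c|cc|cccccc|}
\hline
&\multicolumn{2}{c|}{\iota=2,\ d=}&\multicolumn{6}{c|}{\iota=1,\ g=}\\
&4&5&6&7&8&9&10&12\\
\hline
h^{1,2}(X_t)&2&0&10&7&5&3&2&0\\
\hline
\end{array}
\end{equation}

\subsection*{Smooth threefolds}

\begin{theorem}\label{th-models}
Let $X$ be a smooth Fano threefold with $\rho(X)=1$ as in \eqref{eq-left}.
\begin{enumerate}
\item \cite[Th.~1.1.1 and \S 4]{KPS} If $\iota=2$, or $\iota=1$ and $g\ge9$, then $\Aut(X)$ acts faithfully on the Hilbert scheme of lines or of conics, respectively. This scheme is $\PP^2$, an abelian surface, or a $\PP^1$-bundle over a curve of genus $3$.
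\item \cite{Muk89}, \cite[Th.~1.1]{BKM} If $g=6$, there is a morphism $X\to\Gr(2,5)\subset\PP^9$, of degree $\le2$ onto its image, whose image spans a subspace of codimension $2$ or $3$. If $g=8$, then $X$ is a linear section of $\Gr(2,6)$ of codimension $5$. Both maps to the Grassmannian are canonical, hence $\Aut(X)$-equivariant.
\item \cite[Prop.~A.4]{Kuz} If $g=8$, then the Pfaffian defines a smooth cubic in the $\PP^4$ of skew forms vanishing on $X$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem-smooth}
If $X$ is smooth and as in \eqref{eq-left}, then $(X,G)$ is $(X_{12}^{\mathrm m},\SL_2(8))$ or $(X_{14}^{\mathrm a},\PSL_2(11))$.
\end{lemma}

\begin{proof}
The group $G$ acts faithfully on none of the surfaces in Theorem \ref{th-models}(1). For $\PP^2$ this is Theorem \ref{th-lin}(1). On an abelian surface, $G$ would fix the $1$-forms and so act by translations. On the ruled surface, it would act trivially on the base by the Hurwitz bound, and then trivially on the fibers.

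Let $g=6$. Then $G$ acts on $\Gr(2,W)$, where $W$ is an irreducible representation of degree $5$ by Theorem \ref{th-lin}(3). The linear equations of the image of $X$ form a subrepresentation of $\wedge^2W^*$ of degree $2$ or $3$, which must be trivial. But an irreducible representation of odd degree has no invariant skew form.

Let $g=7$. By Theorem \ref{th-g7} and the Hurwitz bound, $|G|\le504$. The only simple group of such order outside \eqref{eq-cr2} is $\SL_2(8)$. So the associated curve is that of Example \ref{ex-g7}, and $X\simeq X_{12}^{\mathrm m}$.

Let $g=8$. Then $X\subset\Gr(2,W)$ is cut out by a $5$-dimensional space $A\subset\wedge^2W^*$. Since the Pfaffian cubic is smooth, $A$ contains no form of rank $2$. Lift $G\subset\PGL(W)$ to a perfect group $\tilde G\subset\SL(W)$.

Suppose that $G$ acts trivially on $\PP(A)$. Then the kernel of a form of rank $4$ in $A$ is a subrepresentation of degree $2$, necessarily trivial. So $\tilde G=G$, and $G$ acts faithfully on a complement of degree $4$. This is impossible.

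Hence $G$ acts faithfully on $\PP(A)$ and preserves a cubic, so $G=\PSL_2(11)$ by Lemma \ref{lem-inv}(2). If $W$ were reducible, we would have $W=\CC\oplus U$ and $\wedge^2W^*=U^*\oplus\wedge^2U^*$, with irreducible summands of degrees $5$ and $10$. Then $A=U^*$ would consist of forms of rank $\le 2$. So $W$ is an irreducible representation of $\SL_2(11)$, and $X\simeq X_{14}^{\mathrm a}$.
\end{proof}

\subsection*{Equivariant smoothing}
It remains to show that a threefold $X$ as in \eqref{eq-left} is smooth. Suppose that it is not.

\begin{lemma}\label{lem-nodes}
The group $G$ is $\A_7$ or $\PSL_2(11)$. Every singular point $P\in X$ is a node, and has a $G_P$-invariant local equation.
\end{lemma}

\begin{proof}
Put $h=h^{1,2}(X_t)\le10$. By Theorem \ref{th-smoothing} there are at most $19+h\le29$ singular points, so their orbits are listed in \eqref{eq-orbits}. An orbit of length $28$ would force $g=6$. This contradicts Lemma \ref{lem-small}, since $\SL_2(8)$ and $\PSL_2(13)$ have no non-trivial representation of degree $\le6$. So $G$ is as stated, and $G_P$ is $\A_5$, $\PSL_2(7)$ or $\Sy_5$.

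The Milnor fibers of the singular points are disjoint subsets of $X_t$. If $P$ is not a node, its Milnor fiber contains two vanishing cycles with non-zero intersection number, because the Dynkin diagram of an isolated hypersurface singularity is connected \cite[\S3]{AGV}. The orbit of $P$ would then give a subspace of $H_3(X_t,\QQ)$ of dimension $\ge22$ with non-degenerate intersection form. But $b_3(X_t)=2h\le20$. So $P$ is a node.

Embed the germ $(X,P)$ equivariantly into its tangent space $T\simeq\CC^4$. It is given by a semi-invariant equation with non-degenerate quadratic part. So $T^*\simeq T\otimes\chi$, where $\chi$ is the character of the equation. If $G_P$ is perfect, then $\chi=1$. If $G_P=\Sy_5$, then $T$ is one of the two irreducible representations of degree $4$. These are self-dual and are exchanged by the sign character, so again $\chi=1$.
\end{proof}

\begin{lemma}\label{lem-family}
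The subvariety $X\subset\PP^{g+1}$ is the central fiber of a flat family, over a disc, of pairwise distinct $G$-invariant subvarieties $X_t\subset\PP^{g+1}$ that are smooth for $t\ne0$.
\end{lemma}

\begin{proof}
The variety $X$ is a local complete intersection. Let $N$ be its normal bundle, and consider the exact sequence
\[
0\longrightarrow T_X\longrightarrow T_{\PP^{g+1}}|_X\longrightarrow N\longrightarrow\bigoplus_{P\in\Sing(X)}T^1_P\longrightarrow0 .
\]
Here $T^1_P$ is the space of first order deformations of the node $P$. It is one-dimensional, and $G_P$ acts on it trivially by Lemma \ref{lem-nodes}.

The Euler sequence gives $H^1(T_{\PP^{g+1}}|_X)=0$, and $H^2(T_X)=0$ by Theorem \ref{th-smoothing}(3). Hence $H^1(N)=0$, and $H^0(N)\to\bigoplus T_P^1$ is surjective. The target contains a $G$-invariant vector with all components non-zero. By averaging, lift it to a vector $v\in H^0(N)^G$.

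The Hilbert scheme of $\PP^{g+1}$ is smooth at $[X]$ because $H^1(N)=0$. So its $G$-fixed locus is smooth at $[X]$ as well, with tangent space $H^0(N)^G$. Take a small embedded disc in this locus with tangent vector $v$. Near each node the resulting family has the form $f(x)+t\,u(x,t)=0$ with $u(0,0)\neq0$. So its nearby fibers are smooth.
\end{proof}

For small $t\neq0$, the variety $X_t$ is an anticanonically embedded Fano threefold with $H^0(X_t,-K_{X_t})\simeq V$ as a $G$-module. By Theorem \ref{th-smoothing}(2) it has the same invariants $\rho$, $\iota$ and $g$ as $X$. By Lemmas \ref{lem-smooth} and \ref{lem-nodes}, the pair $(X_t,G)$ is $(X_{14}^{\mathrm a},\PSL_2(11))$. In particular, $V$ is irreducible.

Since $\Aut(G)$ is finite, there are $s\ne t$ such that $X_s$ and $X_t$ are $G$-equivariantly isomorphic. The isomorphism is induced by a linear map of $V$ commuting with $G$, which is scalar by Schur's lemma. Thus $X_s=X_t$, contrary to Lemma \ref{lem-family}. This proves Proposition \ref{prop-main} for Gorenstein $X$.

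\section{Case: $X$ is not Gorenstein}\label{sec-nongor}

Now let $X$ be a $G\QQ$-Fano threefold whose set $\Omega$ of non-Gorenstein points is non-empty. We shall reach a contradiction. Put $n=|\Omega|$ and $K=K_X$.

Recall from \cite{Reid} that a terminal point of index $r>1$ has a \emph{basket} of cyclic quotient points. At least one of them has index $r$, and there is only one precisely when the point is itself a cyclic quotient. Summing over all baskets, we have
\begin{equation}\label{eq-c2}
-K\cdot c_2=24-\sum\Bigl(r_i-\frac1{r_i}\Bigr)\ge0 ,
\end{equation}
where the inequality is proved in \cite{KMMT}. Products with $c_2$ are computed on a resolution. In particular, $D\cdot c_2\in\ZZ$ for a Cartier divisor $D$.

\begin{lemma}
The set $\Omega$ is a single orbit of points of type $\frac12(1,1,1)$, and $(G,G_P,n)$ is $(\PSL_2(11),\A_5,11)$ or $(\A_7,\PSL_2(7),15)$.
\end{lemma}

\begin{proof}
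Each point contributes at least $3/2$ to the sum in \eqref{eq-c2}, so $n\le16$. By Lemma \ref{lem-orbit}, $\Omega$ is one orbit of the stated kind. Each point then contributes at most $24/11<8/3$, so its basket is a single point of index $2$.
\end{proof}

Thus $-K\cdot c_2=24-3n/2$, which is $15/2$ or $3/2$. Put $\delta=2(-K)^3$. The orbifold Riemann--Roch formula \cite[\S10]{Reid} gives, for $m\ge0$,
\begin{equation}\label{eq-RR}
h^0(-mK)=\frac{m(m+1)(2m+1)}{24}\,\delta+2m+1-\frac n4\Bigl\lceil\frac m2\Bigr\rceil .
\end{equation}
In particular, $\delta=4\dim V+n-12$.

\begin{lemma}\label{lem-cl}
We have $\Cl(X)^G=\ZZ\cdot K$.
\end{lemma}

\begin{proof}
A class $D\in\Cl(X)^G$ is $\QQ$-Cartier, hence Cartier outside $\Omega$. Since $\Omega$ is one orbit of points of index $2$, either $D$ or $D+K$ is Cartier. So it suffices to show that the ample generator $L$ of $\Pic(X)^G$ is $-2K$.

As $-2K\cdot c_2$ is odd, we have $-2K\sim(2k+1)L$ for some $k\ge0$. Suppose that $k>0$. The divisor $-kL-K\equiv\frac12L$ is ample, so $\chi(-kL)=h^0(-kL)=0$. On the other hand, $kL\cdot c_2<-K\cdot c_2<12$, and Riemann--Roch gives
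\[
\chi(-kL)=\frac{k(2k-1)}{48}L^3-\frac{kL\cdot c_2}{12}+1>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-bog}
We have $(-K)^3\le-3K\cdot c_2$. That is, $\delta\le45$ if $n=11$, and $\delta\le9$ if $n=15$.
\end{lemma}

\begin{proof}
Let $\Omega_X^{[p]}$ be the sheaf of reflexive $p$-forms, where $p=1$ or $2$. On a rationally connected projective threefold with log terminal singularities, this sheaf has no non-zero sections, and it contains no subsheaf $\OOO_X(D)$ with $D$ an ample $\QQ$-Cartier divisor \cite[Th.~5.1 and 7.2]{GKKP}.

Suppose that $\Omega^{[1]}_X$ is not semistable with respect to $-K$. Its maximal destabilizing subsheaf $F$ is unique, hence $G$-invariant. By Lemma \ref{lem-cl} we have $c_1(F)=mK$ with $m\in\ZZ$. If $p\le2$ is the rank of $F$, the slope inequality reads $m<p/3$. So $m\le0$ and $\OOO_X(mK)\subset\Omega_X^{[p]}$, which is impossible.

Thus $\Omega_X^{[1]}$ is semistable. So is its restriction to a general surface in $|{-}lK|$ for $l$ large and divisible \cite{Fle}. This surface is smooth and avoids $\Sing(X)$. Bogomolov's inequality $c_1^2\le3c_2$ for semistable bundles of rank $3$ on it gives the result.
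\end{proof}

All involutions of $G$ are conjugate. Their number $\nu$ is $55$ for $\PSL_2(11)$ and $105$ for $\A_7$. For an involution $\tau$, let $S_\tau$ be the sum of the prime divisors that $\tau$ fixes pointwise. Put
\[
R=\sum_\tau S_\tau,\qquad e=2K^2\cdot S_\tau .
\]
The number $e$ is an integer, because the restriction of the Cartier divisor $2K$ to $S_\tau$ is represented by a $1$-cycle avoiding $\Omega$.

\begin{lemma}\label{lem-mirror}
We have $e>0$, and every $\tau$-invariant element of $V$ vanishes on $S_\tau$. Moreover, $V^G=0$.
\end{lemma}

\begin{proof}
Choose $P\in\Omega$ with $\tau\in G_P$. Then $(X,P)\simeq(\CC^3,0)/\{\pm1\}$, and we may assume that the lifted group $\tilde G_P$ acts linearly on $\CC^3$. Its derived subgroup lies in $\SL_3(\CC)$, so it does not contain $-1$. Hence it maps isomorphically onto the perfect group $G_P$. Thus $\tau$ lifts to $\diag(1,-1,-1)$ in suitable coordinates. The other lift is the reflection $\diag(-1,1,1)$. So $\tau$ fixes a surface, and $e>0$.

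At a general point of any component of $S_\tau$, the involution is a reflection and acts by $-1$ on the fiber of $-K$. This gives the second assertion.

The pointwise stabilizer of a surface is cyclic, so the divisors $S_\tau$ have no common components. A non-zero element of $V^G$ would therefore vanish on $R$. This gives $\delta\ge\nu e\ge55$, contrary to Lemma \ref{lem-bog}.
\end{proof}

\begin{lemma}
The group $G$ is not $\PSL_2(11)$.
\end{lemma}

\begin{proof}
Otherwise $0<\delta=4\dim V-1\le45$, so $1\le\dim V\le11$. The non-trivial irreducible representations of $G$ have degrees $5$, $10$, $11$ and $12$. Since $V^G=0$, we get $\dim V\in\{5,10,11\}$ and $\delta\in\{19,39,43\}$. In each case $\delta$ is prime to $55$. By Lemma \ref{lem-cl} we have $R\sim-\lambda K$ with $\lambda\in\ZZ$. So $55e=\lambda\delta$, and $\delta$ divides $e$.

On the other hand, $\tau$ does not act as $-1$ on the faithful representation $V$. So $V$ contains a non-zero $\tau$-invariant section, and its divisor $D$ contains $S_\tau$. The divisor $D$ passes through every point of $\Omega$, because $K$ is not Cartier there. The divisor $S_\tau$ does not, because $\tau$ acts non-trivially on $\Omega$. Hence $D\neq S_\tau$ and $0<e<\delta$, a contradiction.
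\end{proof}

\begin{lemma}
The group $G$ is not $\A_7$.
\end{lemma}

\begin{proof}
Otherwise $\delta=4\dim V+3\le9$. Since $V^G=0$, we get $V=0$ and $\delta=3$. By \eqref{eq-RR} we have $h^0(-2K)=5$ and $h^0(-3K)=10$.

The group $\A_7$ has no non-trivial representation of degree $5$, so all members of $|{-}2K|$ are invariant. Take two distinct ones. Their common part is invariant, so it is zero by Lemma \ref{lem-cl} and the vanishing of $V$. Their intersection is therefore an invariant curve $\Gamma$ with $-2K\cdot\Gamma=12$. In particular, $\Gamma$ has at most $12$ components. The Koszul resolution
\[
0\longrightarrow\OOO_X(4K)\longrightarrow\OOO_X(2K)^{\oplus2}\longrightarrow\OOO_X\longrightarrow\OOO_\Gamma\longrightarrow0,
\]
together with vanishing and Serre duality, gives
\[
h^1(\OOO_\Gamma)\le h^3(4K)=h^0(-3K)=10 .
\]
So the geometric genera of the components of $\Gamma$ add up to at most $10$.

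Take an orbit of $m\le12$ components, each of geometric genus $\gamma$. The stabilizer of such a component is $\A_6$ or $\A_7$. It fixes no point of $X$ by Lemma \ref{lem-orbit}, so it acts faithfully on the component. Hence $\gamma\ge2$, and the Hurwitz bound gives $2520/m\le84(\gamma-1)$. Thus $m\gamma>30$, a contradiction.
\end{proof}

So the non-Gorenstein case does not occur. Proposition \ref{prop-main} is proved, and with it Theorems \ref{th-1} and \ref{th-2}.

\begin{thebibliography}{KMMT00}

\bibitem[AR96]{AR}
A.~Adler and S.~Ramanan. \emph{Moduli of abelian varieties}. Lecture Notes in Math. 1644, Springer, 1996.

\bibitem[AGV88]{AGV}
V.~I. Arnold, S.~M. Gusein-Zade, and A.~N. Varchenko. \emph{Singularities of differentiable maps, Vol.~II}. Birkh\"auser, 1988.

\bibitem[Atl85]{atlas}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, and R.~A. Wilson. \emph{Atlas of finite groups}. Clarendon Press, 1985.

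\bibitem[BKM25]{BKM}
A.~Bayer, A.~Kuznetsov, and E.~Macr\`i. Mukai models of Fano varieties. arXiv:2501.16157.

\bibitem[BCDP18]{BCDP}
J.~Blanc, I.~Cheltsov, A.~Duncan, and Yu.~Prokhorov. Finite quasisimple groups acting on rationally connected threefolds. arXiv:1809.09226.

\bibitem[Bli17]{Bli}
H.~F. Blichfeldt. \emph{Finite collineation groups}. Univ. Chicago Press, 1917.

\bibitem[Bra67]{Bra}
R.~Brauer. \"Uber endliche lineare Gruppen von Primzahlgrad. \emph{Math. Ann.}, 169:73--96, 1967.

\bibitem[CG72]{CG}
H.~Clemens and P.~Griffiths. The intermediate Jacobian of the cubic threefold. \emph{Ann. of Math.}, 95:281--356, 1972.

\bibitem[DM96]{DM}
J.~D. Dixon and B.~Mortimer. \emph{Permutation groups}. Springer, 1996.

\bibitem[DI09]{DI}
I.~Dolgachev and V.~Iskovskikh. Finite subgroups of the plane Cremona group. In \emph{Algebra, arithmetic, and geometry}, Progr. Math. 269, 443--548. Birkh\"auser, 2009.

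\bibitem[Fle84]{Fle}
H.~Flenner. Restrictions of semistable bundles on projective varieties. \emph{Comment. Math. Helv.}, 59:635--650, 1984.

\bibitem[Fri86]{Fri}
R.~Friedman. Simultaneous resolution of threefold double points. \emph{Math. Ann.}, 274:671--689, 1986.

\bibitem[Fue26]{Fuentes}
S.~Fuentes. Almost simple subgroups of the space Cremona group. arXiv:2610.31628.

\bibitem[GKKP11]{GKKP}
D.~Greb, S.~Kebekus, S.~Kov\'acs, and T.~Peternell. Differential forms on log canonical spaces. \emph{Publ. Math. IH\'ES}, 114:87--169, 2011.

\bibitem[IM04]{IM}
A.~Iliev and D.~Markushevich. Elliptic curves and rank-2 vector bundles on the prime Fano threefold of genus 7. \emph{Adv. Geom.}, 4:287--318, 2004.

\bibitem[Isk80]{Isk}
V.~A. Iskovskikh. Anticanonical models of three-dimensional algebraic varieties. \emph{J. Sov. Math.}, 13:745--814, 1980.

\bibitem[IP99]{IP}
V.~A. Iskovskikh and Yu.~Prokhorov. \emph{Fano varieties}. Encyclopaedia Math. Sci. 47, Springer, 1999.

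\bibitem[IKTT24]{IKTT}
T.~Ito, A.~Kanemitsu, T.~Takamatsu, and Y.~Tanaka. Arithmetic finiteness of Mukai varieties of genus 7. arXiv:2409.20046.

\bibitem[JR11]{JR}
P.~Jahnke and I.~Radloff. Terminal Fano threefolds and their smoothings. \emph{Math. Z.}, 269:1129--1136, 2011.

\bibitem[Kaw92]{Kaw92}
Y.~Kawamata. Boundedness of $\QQ$-Fano threefolds. \emph{Contemp. Math.}, 131, Part 3:439--445, 1992.

\bibitem[KMMT00]{KMMT}
J.~Koll\'ar, Y.~Miyaoka, S.~Mori, and H.~Takagi. Boundedness of canonical $\QQ$-Fano 3-folds. \emph{Proc. Japan Acad. Ser. A}, 76:73--77, 2000.

\bibitem[Kuz04]{Kuz}
A.~Kuznetsov. Derived categories of cubic and $V_{14}$ threefolds. \emph{Proc. Steklov Inst. Math.}, 246:171--194, 2004.

\bibitem[KPS18]{KPS}
A.~Kuznetsov, Yu.~Prokhorov, and C.~Shramov. Hilbert schemes of lines and conics and automorphism groups of Fano threefolds. \emph{Jpn. J. Math.}, 13:109--185, 2018.

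\bibitem[Liu09]{Liu}
W.~Liu. Stable degenerations of surfaces isogenous to a product II. arXiv:0911.5177.

\bibitem[Mac65]{Mac}
A.~M. Macbeath. On a curve of genus 7. \emph{Proc. London Math. Soc.}, 15:527--542, 1965.

\bibitem[Mor88]{Mori}
S.~Mori. Flip theorem and the existence of minimal models for 3-folds. \emph{J. Amer. Math. Soc.}, 1:117--253, 1988.

\bibitem[MM82]{MM}
S.~Mori and S.~Mukai. Classification of Fano 3-folds with $B_2\ge2$. \emph{Manuscripta Math.}, 36:147--162, 1981/82. Erratum: 110:407, 2003.

\bibitem[Muk89]{Muk89}
S.~Mukai. Biregular classification of Fano 3-folds and Fano manifolds of coindex 3. \emph{Proc. Nat. Acad. Sci. USA}, 86:3000--3002, 1989.

\bibitem[Muk92]{Muk92}
S.~Mukai. Curves and symmetric spaces. \emph{Proc. Japan Acad. Ser. A}, 68:7--10, 1992.

\bibitem[Muk95]{Muk95}
S.~Mukai. Curves and symmetric spaces, I. \emph{Amer. J. Math.}, 117:1627--1644, 1995.

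\bibitem[Nam97]{Nam}
Y.~Namikawa. Smoothing Fano 3-folds. \emph{J. Algebraic Geom.}, 6:307--324, 1997.

\bibitem[Pro12]{Pro12}
Yu.~Prokhorov. Simple finite subgroups of the Cremona group of rank 3. \emph{J. Algebraic Geom.}, 21:563--600, 2012. arXiv:0908.0678.

\bibitem[Pro13]{Pro13}
Yu.~Prokhorov. On birational involutions of $\PP^3$. \emph{Izv. Math.}, 77:627--648, 2013.

\bibitem[PCS05]{PCS}
V.~Przyjalkowski, I.~Cheltsov, and C.~Shramov. Hyperelliptic and trigonal Fano threefolds. \emph{Izv. Math.}, 69:365--421, 2005.

\bibitem[Put82]{Puts}
P.~J. Puts. On some Fano-threefolds that are sections of Grassmannians. \emph{Indag. Math.}, 85:77--90, 1982.

\bibitem[Rei87]{Reid}
M.~Reid. Young person's guide to canonical singularities. \emph{Proc. Sympos. Pure Math.}, 46:345--414, 1987.

\bibitem[Ser09]{Serre}
J.-P. Serre. A Minkowski-style bound for the orders of the finite subgroups of the Cremona group of rank 2 over an arbitrary field. \emph{Mosc. Math. J.}, 9:193--208, 2009.

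\bibitem[ST54]{ST}
G.~C. Shephard and J.~A. Todd. Finite unitary reflection groups. \emph{Canadian J. Math.}, 6:274--304, 1954.

\bibitem[Shi89]{Shin}
K.-H. Shin. 3-dimensional Fano varieties with canonical singularities. \emph{Tokyo J. Math.}, 12:375--385, 1989.

\end{thebibliography}
\end{document}
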